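\documentclass[12pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pdef}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfc}{\mathbin{{\boxplus}{\boxplus}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bz}{\mathbf{0}}

\title[The bi-free transfer principle]{A short proof of the transfer principle for limit theorems in bi-free probability}
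\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hasebe, Huang and Wang showed that the classical and the bi-free convolutions of an infinitesimal triangular array of planar measures converge under the same conditions, and that the two limits are infinitely divisible with the same characteristic triplet. A short proof of this theorem is given, including both of its convergence criteria. The proof rests on a bi-free analogue of the estimate $\log\zeta=\zeta-1+O(|\zeta-1|^2)$, after which one compactness argument handles both convolutions. No classical, free or bi-free limit theorem for arrays is assumed.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to give a short proof that limit theorems for sums of small planar random vectors transfer between classical and bi-free probability.

Write $\PP_{\R^d}$ for the set of Borel probability measures on $\R^d$ and $\Rightarrow$ for weak convergence. Besides the classical convolution $*$, the set $\PP_{\R^2}$ carries the \emph{bi-free convolution} $\bfc$. For compactly supported measures it describes the sum of two bi-free pairs of commuting self-adjoint variables \cite{V1}, and Voiculescu's partial $R$-transform linearizes it \cite{V2}. The operation was extended to all of $\PP_{\R^2}$ in \cite{HHW}. For $\star\in\{*,\bfc\}$, a measure is \emph{$\star$-infinitely divisible} if it is an $m$-th $\star$-power for every $m\geq1$.

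The problem is to decide when the measures
\begin{equation}\label{question}
\mu_{n1}\star\mu_{n2}\star\cdots\star\mu_{nk_n}\star\delta_{\bv_n}
\end{equation}
converge weakly. Here $\bv_n\in\R^2$, and the array $\{\mu_{nk}\}\subset\PP_{\R^2}$ is \emph{infinitesimal}, that is,
\[\max_{1\leq k\leq k_n}\mu_{nk}(\{\|\bx\|\geq\epsilon\})\to0\qquad\text{for every }\epsilon>0.\]
On the line, the classical answer is in \cite{GK}. That free convolution has the same answer was proved by Bercovici and Pata \cite{BP} for identically distributed rows and by Chistyakov and G\"otze \cite{CG} in general. Bercovici and Wang \cite{BW} gave a proof without subordination. On the plane, bi-free infinite divisibility was studied by Gu, Huang and Mingo \cite{GHM} and by Huang and Wang \cite{HW}, who treated identically distributed rows. The general result is due to Hasebe, Huang and Wang \cite[Theorem 5.5]{HHW}: the sequence \eqref{question} converges for one convolution exactly when it does for the other, this happens under either of two explicit criteria, and the limits have the same characteristic triplet. It is stated in full as Theorem \ref{main} below. See \cite{HH} for later applications.

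The proof in \cite{HHW}, the only one known to us, splits the linearizing transform into two marginal terms and a mixed term. The marginal terms are handled by the one-dimensional theory, and the mixed term by a separate expansion and Stieltjes inversion. The two criteria are then compared by direct estimates. The classical limit theorem is quoted, and infinite divisibility is deduced from the bi-free L\'evy-Hin\v{c}in theorem.

We estimate the transform as a whole. On imaginary arguments it equals a linear functional of the measure up to a quadratic error with an absolute constant (Lemma \ref{key}), just as the logarithm of a characteristic function does. The two convolutions can therefore be treated together. Each of the four assertions of the theorem is then shown to be equivalent to a single notion of convergence to a triplet, always for the same reason: the assertion forces compactness and determines the limit. From free and bi-free probability we use only the basic facts recalled at the start of Section 2. From classical probability we use the theorems of Prokhorov and L\'evy on weak convergence and the uniqueness of the L\'evy-Hin\v{c}in triplet.

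Several ingredients have precedents. Lemma \ref{key} is a quantitative two-variable form of an approximation in \cite{BP} (see \cite[Proposition 2.3]{BW}), and it replaces \cite[Lemma 4.3]{HHW}. Propositions \ref{unique} and \ref{continuity} are variants, proved here, of \cite[Propositions 2.5 and 2.6]{HW}. The one-variable form of \eqref{laplace} is due to Barndorff-Nielsen and Thorbj{\o}rnsen \cite{BT}; see also \cite{Jurek}. Describing the convergence of triplets by test functions is standard \cite[Chapter VII]{JS}. The centering estimate in Section 5 is classical, and its use to absorb error terms follows \cite{CG,BW}.

Section 2 contains the quadratic estimate and a continuity theorem. Section 3 deals with triplets and the two criteria. The limit theorem for both convolutions is proved in Section 4, and the transfer principle follows in Section 5.

\section{Preliminaries}
We write $\bx=(s,t)$ and $\bu=(\xi,\eta)$ for points of $\R^2$, and $\mu^{(1)},\mu^{(2)}$ for the marginals of $\mu\in\PP_{\R^2}$. A \emph{square} is a set $(-\delta,\delta)^2$ with $0<\delta<\infty$. The Cauchy transforms of $\nu\in\PP_\R$ and $\mu\in\PP_{\R^2}$ are
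\[G_\nu(z)=\int\frac{d\nu(s)}{z-s},\qquad G_\mu(z,w)=\int\frac{d\mu(s,t)}{(z-s)(w-t)},\qquad z,w\in\C\setminus\R.\]
They determine the measures by Stieltjes inversion. Voiculescu's transform $\phi_\nu$ is analytic on a truncated cone $\Gamma=\{z:|\Re z|<\theta|\Im z|,\ |\Im z|>M\}$, where it satisfies $G_\nu(z+\phi_\nu(z))=1/z$ and $\phi_\nu(z)=o(z)$ as $z\to\infty$ \cite{BV}. The \emph{bi-free $\phi$-transform}
\[\phi_\mu(z,w)=\frac{\phi_{\mu^{(1)}}(z)}{z}+\frac{\phi_{\mu^{(2)}}(w)}{w}+1-\frac{1}{zwG_\mu\big(z+\phi_{\mu^{(1)}}(z),w+\phi_{\mu^{(2)}}(w)\big)}\]
is analytic on $\Gamma^2$ for a suitable $\Gamma$ \cite[Section 2.2]{HW}, and on such a set
\begin{equation}\label{phiadd}
\phi_{\mu\bfc\nu}=\phi_\mu+\phi_\nu,\qquad\mu,\nu\in\PP_{\R^2}.
\end{equation}
For compact supports \eqref{phiadd} is Voiculescu's theorem \cite{V2}. In general it is the definition of $\mu\bfc\nu$; see Remark \ref{existence}.

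We shall work at the points $z=1/(i\xi)$, $w=1/(i\eta)$. The role of the characteristic function $\widehat\mu$ is played by
\[\widetilde\mu(\bu)=\int\frac{d\mu(s,t)}{(1-i\xi s)(1-i\eta t)},\qquad\bu\in\R^2.\]
Put $\varepsilon_\mu(\bu)=|\widetilde\mu(\xi,0)-1|+|\widetilde\mu(0,\eta)-1|$.

\begin{lem}\label{key}
There are absolute constants $r\in(0,1/2]$ and $\varepsilon_0>0$ with the following property. If $\varepsilon:=\varepsilon_\mu(\bu)<\varepsilon_0$, then the equations
\begin{equation}\label{roots}
\int\frac{d\mu(s,t)}{1+\alpha-i\xi s}=1,\qquad\int\frac{d\mu(s,t)}{1+\beta-i\eta t}=1
\end{equation}
have unique complex roots with $|\alpha|,|\beta|\leq r$. These roots are simple, and $|\alpha|,|\beta|<r$. Moreover, the number
\[C_\mu(\bu):=\alpha+\beta+1-\frac1H,\qquad\text{where}\quad H=\int\frac{d\mu(s,t)}{(1+\alpha-i\xi s)(1+\beta-i\eta t)},\]
is well defined, $\alpha$, $\beta$ and $C_\mu(\bu)$ are $O(\varepsilon)$, and
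\begin{equation}\label{quadratic}
C_\mu(\bu)=\widetilde\mu(\bu)-1+O(\varepsilon^2).
\end{equation}
All implied constants are absolute.
\end{lem}

\begin{proof}
Let $\E$ denote integration against $\mu$, and let $P=1/(1-i\xi s)$ and $Q=1/(1-i\eta t)$. Then
\begin{equation}\label{circle}
|P|\leq1,\qquad|1-P|^2=\Re(1-P)=\frac{\xi^2s^2}{1+\xi^2s^2},
\end{equation}
and likewise for $Q$. Thus $\E|1-P|^2+\E|1-Q|^2\leq\varepsilon$, and Taylor's formula at $(1,1)$ gives
\begin{equation}\label{moments}
\E[P^jQ^k]=1+j\,\E[P-1]+k\,\E[Q-1]+O(\varepsilon)=1+O(\varepsilon),\qquad0\leq j,k\leq2.
\end{equation}
For $|\alpha|\leq1/2$ we also have
\begin{equation}\label{geometric}
\frac1{1+\alpha-i\xi s}=\frac{P}{1+\alpha P}=P-\alpha P^2+O(|\alpha|^2).
\end{equation}
Hence, for an absolute constant $M\geq1$,
\[\left|\E\Big[\frac P{1+\alpha P}\Big]-1+\alpha\right|\leq M(\varepsilon+|\alpha|^2).\]
Take $r=1/(2M)$ and $\varepsilon_0\leq r^2$. On the circle $|\alpha|=r$ the right side is less than $|\alpha|$. By Rouch\'e's theorem the first equation in \eqref{roots} has no root on this circle and exactly one inside, counted with multiplicity. That root satisfies $|\alpha|\leq M\varepsilon+|\alpha|/2$, so $\alpha=O(\varepsilon)$. The same holds for $\beta$.

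Now multiply \eqref{geometric} by its analogue for $Q$ and use \eqref{moments}:
\[H=\E[PQ]-\alpha\,\E[P^2Q]-\beta\,\E[PQ^2]+O(\varepsilon^2)=\widetilde\mu(\bu)-\alpha-\beta+O(\varepsilon^2).\]
In particular $H=1+O(\varepsilon)$. After decreasing $\varepsilon_0$ we have $|H|\geq1/2$, so $1-1/H=H-1+O(\varepsilon^2)$. The remaining assertions follow.
\end{proof}

The function $C_\mu$ is defined on the open neighborhood $\{\varepsilon_\mu<\varepsilon_0\}$ of $\bz$, and
\[C_\mu(\xi,0)=\alpha,\qquad C_\mu(0,\eta)=\beta.\]
For $\xi,\eta\neq0$, the definitions of $\alpha$, $\beta$ and $H$ read
\begin{equation}\label{cauchyform}
zG_{\mu^{(1)}}(z+\alpha z)=wG_{\mu^{(2)}}(w+\beta w)=1,\qquad H=zwG_\mu(z+\alpha z,w+\beta w).
\end{equation}
The roots are simple, so $\alpha$ and $\beta$ are real-analytic functions of $\xi\neq0$ and $\eta\neq0$, respectively. They are continuous at $0$ by the bound $O(\varepsilon)$. Hence $C_\mu$ is continuous, and real-analytic off the axes.

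Since $\phi_{\mu^{(j)}}(z)=o(z)$, the uniqueness of the roots gives $\alpha=\phi_{\mu^{(1)}}(z)/z$ and $\beta=\phi_{\mu^{(2)}}(w)/w$ for small $\xi,\eta\neq0$. For such $\xi,\eta$ we therefore have
\begin{equation}\label{Cphi}
C_\mu(\xi,\eta)=\phi_\mu\Big(\frac1{i\xi},\frac1{i\eta}\Big).
\end{equation}
Consequently, near $\bz$,
\begin{equation}\label{Cadd}
C_{\mu\bfc\nu}=C_\mu+C_\nu,\qquad C_{\mu*\delta_\bv}(\bu)=C_\mu(\bu)+i\langle\bu,\bv\rangle,\qquad C_{\delta_\bv}(\bu)=i\langle\bu,\bv\rangle.
\end{equation}
The last two identities hold because translation by $\bv=(v_1,v_2)$ adds $i\xi v_1$ to $\alpha$ and $i\eta v_2$ to $\beta$, and leaves $H$ unchanged.

\begin{prop}\label{unique}
If $C_\mu=C_\nu$ near $\bz$, then $\mu=\nu$. In particular, $\mu\bfc\delta_\bv=\mu*\delta_\bv$.
\end{prop}

\begin{proof}
For small $\bu$ the two measures have the same $\alpha$ and $\beta$, and hence the same $H$. By \eqref{cauchyform}, $G_\mu=G_\nu$ at the points $(z+\alpha z,w+\beta w)$. As $\xi$ and $\eta$ vary, the two coordinates independently trace nonconstant curves in both half-planes. The identity theorem, applied in one variable at a time, gives $G_\mu=G_\nu$.
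\end{proof}

\begin{prop}\label{continuity}
Let $\mu_n=\nu_{n1}\bfc\cdots\bfc\nu_{nk_n}\bfc\delta_{\bp_n}$, where all the $C_{\nu_{nk}}$ are defined on one square, and put
\[S_n(\bu)=i\langle\bu,\bp_n\rangle+\sum_kC_{\nu_{nk}}(\bu).\]
Then $\{\mu_n\}$ is tight if and only if $\{S_n\}$ is equicontinuous at $\bz$. If $\mu_n\Rightarrow\mu$, then $S_n\to C_\mu$ pointwise near $\bz$.
\end{prop}

\begin{proof}
By \eqref{circle}, $|1-P|\leq\min\{1,|\xi s|\}$, while $\Re(1-P)$ is nonnegative and at least $1/2$ where $|\xi s|\geq1$. So $\{\mu_n\}$ is tight if and only if
\begin{equation}\label{tight}
\sup_n\varepsilon_{\mu_n}(\bu)\to0\qquad\text{as }\bu\to\bz.
\end{equation}
By \eqref{Cadd}, $S_n=C_{\mu_n}$ on a neighborhood of $\bz$, which may depend on $n$.

Assume \eqref{tight}. Then all $C_{\mu_n}$ and $S_n$ are defined on a common square. They agree there, by analytic continuation in each open quadrant and continuity. Thus $S_n=O(\varepsilon_{\mu_n})$, which gives equicontinuity at $\bz$.

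Conversely, assume equicontinuity, and choose $\delta>0$ so that $\alpha:=S_n(\xi,0)$ satisfies $|\alpha|\leq1/2$ for all $n$ and $|\xi|<\delta$. The first equation in \eqref{roots} holds for $\mu_n$ when $\xi$ is small. Its left side is real-analytic in $0<|\xi|<\delta$, so it holds for all such $\xi$. Therefore
\[|\widetilde\mu_n(\xi,0)-1|=\left|\int\Big(P-\frac P{1+\alpha P}\Big)d\mu_n\right|\leq2|S_n(\xi,0)|.\]
Together with the same bound in $\eta$, this gives \eqref{tight}.

Finally, let $\mu_n\Rightarrow\mu$. By tightness there is a square on which $C_\mu$ is defined and $S_n=C_{\mu_n}$ for all $n$. Fix $\bu$ in it, and let $\alpha_n,\beta_n,H_n$ correspond to $\mu_n$. For $|\alpha|,|\beta|\leq r$, the integrands in Lemma \ref{key} are bounded and continuous in $\bx$, and Lipschitz in $(\alpha,\beta)$ uniformly in $\bx$. Hence every limit point of $(\alpha_n,\beta_n)$ solves \eqref{roots} for $\mu$. By uniqueness $(\alpha_n,\beta_n)\to(\alpha,\beta)$, and then $H_n\to H$.
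\end{proof}

\begin{remark}\label{existence}
The existence of $\mu\bfc\nu$ for unbounded supports follows as in \cite{HHW}. Take compactly supported $\mu_n\Rightarrow\mu$ and $\nu_n\Rightarrow\nu$. By \eqref{tight} and Proposition \ref{continuity}, the functions $C_{\mu_n}+C_{\nu_n}$ are defined on one square, are equicontinuous at $\bz$, and tend to $C_\mu+C_\nu$ near $\bz$. So $\{\mu_n\bfc\nu_n\}$ is tight, and any limit point $\rho$ has $C_\rho=C_\mu+C_\nu$ near $\bz$. By \eqref{Cphi} and the identity theorem, $\phi_\rho=\phi_\mu+\phi_\nu$.
\end{remark}

\section{L\'evy-Hin\v{c}in representations and convergence of triplets}
Put
\[q(\bx)=\frac{\|\bx\|^2}{1+\|\bx\|^2},\qquad\bh(\bx)=\frac{\bx}{1+\|\bx\|^2}=\bx-q(\bx)\bx.\]
A \emph{triplet} $T=(\bv,\bA,\tau)$ consists of a vector $\bv=(v_1,v_2)\in\R^2$, a real positive semi-definite matrix $\bA=\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)$, and a positive Borel measure $\tau$ on $\R^2$ with $\tau(\{\bz\})=0$ and $q\in L^1(\tau)$. The two convolutions correspond to the kernels
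\[\kappa^*(y)=e^{iy},\qquad\kappa^{\bfc}(y)=\frac1{1-iy}.\]
For $\star\in\{*,\bfc\}$ let
\[f^\star_\bu(\bx)=\kappa^\star(\xi s)\kappa^\star(\eta t)-1-i\langle\bu,\bh(\bx)\rangle.\]
Both kernels are bounded on $\R$ together with their first two derivatives. Hence $f^\star_\bu=O(1+\|\bu\|)$, and Taylor's formula gives $f_\bu^\star=O((\|\bu\|^2+\|\bu\|)\|\bx\|^2)$. Thus, with an absolute constant $M$,
\begin{equation}\label{fbound}
|f^\star_\bu(\bx)|\leq M(1+\|\bu\|)\min\{1,\|\bu\|\|\bx\|^2\}\leq2M(1+\|\bu\|)^2q(\bx).
\end{equation}
So the following functions are continuous and of at most quadratic growth:
\begin{align*}
\Psi^*_T(\bu)&=i\langle\bu,\bv\rangle-\tfrac12(a\xi^2+2c\xi\eta+b\eta^2)+\int f^*_\bu\,d\tau,\\
\Psi^{\bfc}_T(\bu)&=i\langle\bu,\bv\rangle-(a\xi^2+c\xi\eta+b\eta^2)+\int f^{\bfc}_\bu\,d\tau.
\end{align*}

A measure $\mu$ has the \emph{classical characteristic triplet} (or $*$-triplet) $T$ if $\widehat\mu=\exp\Psi_T^*$. Following \cite{HHW}, it has the \emph{bi-free characteristic triplet} (or $\bfc$-triplet) $T$ if $\phi_\mu$ extends to $(\C\setminus\R)^2$ as
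\begin{equation}\label{BFLK}
\begin{split}
\phi_\mu(z,w)={}&\frac{v_1}z+\frac{v_2}w+\frac a{z^2}+\frac c{zw}+\frac b{w^2}\\
&+\int\left[\frac{zw}{(z-s)(w-t)}-1-\frac{s/z+t/w}{1+s^2+t^2}\right]d\tau(s,t).
\end{split}
\end{equation}
The integrand is $O(q)$ locally uniformly in $(z,w)$, so the right side is analytic on $(\C\setminus\R)^2$. At $z=1/(i\xi)$, $w=1/(i\eta)$ it equals $\Psi_T^{\bfc}(\bu)$. By \eqref{Cphi} and the identity theorem, \eqref{BFLK} therefore holds if and only if $C_\mu=\Psi_T^{\bfc}$ near $\bz$.

\begin{lem}\label{tripletunique}
For each $\star\in\{*,\bfc\}$, a measure has at most one $\star$-triplet.
\end{lem}

\begin{proof}
That $\exp\Psi_T^*$ determines $T$ is classical \cite[Theorem 8.1 and Remark 8.4]{Sato}. Since $\kappa^{\bfc}(y)=\int_0^\infty\kappa^*(\lambda y)e^{-\lambda}d\lambda$, Fubini's theorem and \eqref{fbound} give
\begin{equation}\label{laplace}
\Psi_T^{\bfc}(\xi,\eta)=\int_0^\infty\!\!\int_0^\infty\Psi_T^*(\lambda_1\xi,\lambda_2\eta)\,e^{-\lambda_1-\lambda_2}\,d\lambda_1d\lambda_2.
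\end{equation}
Thus for $\xi,\eta\neq0$, the number $|\xi\eta|\Psi_T^{\bfc}(\bu)$ is the Laplace transform at $(1/|\xi|,1/|\eta|)$ of the restriction of $\Psi_T^*$ to the quadrant containing $\bu$. By uniqueness of Laplace transforms, the values of $\Psi_T^{\bfc}$ near $\bz$ determine $\Psi^*_T$ on $\R^2$, and hence $T$.
\end{proof}

For the rest of this section, let $\bd_n\in\R^2$ and let $\tau_n$ be finite positive Borel measures on $\R^2$. Put
\[N_n=\|\bd_n\|+\int q\,d\tau_n.\]

\begin{pdef}
The sequence $(\bd_n,\tau_n)$ is \emph{precompact} if $\{N_n\}$ is bounded and the measures $q\tau_n$ are tight. It \emph{converges to the triplet} $(\bv,\bA,\tau)$ if $\bd_n\to\bv$ and
\begin{equation}\label{test}
\int f\,d\tau_n\to\operatorname{tr}(\bA\bB)+\int f\,d\tau
\end{equation}
whenever $f$ is bounded, Borel and $\tau$-a.e.\ continuous, $f(\bz)=0$, and $f(\bx)=\bx^{\mathsf T}\bB\bx+o(\|\bx\|^2)$ as $\bx\to\bz$ for a symmetric matrix $\bB$.
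\end{pdef}

Tightness of $\{q\tau_n\}$ means that $\sup_n\tau_n(\{\|\bx\|\geq R\})\to0$ as $R\to\infty$. Since each $\tau_n$ is finite, $\sup_n$ may be replaced by $\limsup_n$.

\begin{lem}\label{compact}
A precompact sequence has a subsequence that converges to a triplet. Consequently, the whole sequence converges if only one triplet arises in this way.
\end{lem}

\begin{proof}
By Prokhorov's theorem we may pass to a subsequence along which
\[\bd_n\to\bv,\qquad q\tau_n\Rightarrow\sigma,\qquad\int\frac{\bx\bx^{\mathsf T}}{1+\|\bx\|^2}\,d\tau_n\to\mathbf{D},\]
for a vector $\bv$, a finite measure $\sigma$ and a matrix $\mathbf D$. Let $\tau=q^{-1}\sigma$ off the origin, $\tau(\{\bz\})=0$, and
\[\bA=\mathbf D-\int\frac{\bx\bx^{\mathsf T}}{1+\|\bx\|^2}\,d\tau.\]
Any $f$ as in \eqref{test} can be written as
\[f(\bx)=\frac{\bx^{\mathsf T}\bB\bx}{1+\|\bx\|^2}+g(\bx)q(\bx),\]
where $g$ is bounded, $g(\bz)=0$, and $g$ is continuous at $\bz$, hence $\sigma$-a.e.\ continuous. So $\int f\,d\tau_n\to\operatorname{tr}(\mathbf D\bB)+\int gq\,d\tau$, which is \eqref{test}. In particular, for all but countably many $\epsilon>0$,
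\begin{equation}\label{ball}
\int_{\|\bx\|<\epsilon}\langle\bu,\bx\rangle^2d\tau_n\to\langle\bA\bu,\bu\rangle+\int_{\|\bx\|<\epsilon}\langle\bu,\bx\rangle^2d\tau.
\end{equation}
Letting $\epsilon\to0$ shows that $\bA$ is positive semi-definite. The second assertion follows by applying the first to every subsequence.
\end{proof}

The two criteria of \cite{HHW} are as follows.

\begin{cond}\label{cond1}\leavevmode
\begin{enumerate}[\quad(I)]
\item The measures $\frac{s^2}{1+s^2}\tau_n$ and $\frac{t^2}{1+t^2}\tau_n$ converge weakly on $\R^2$ to finite measures $\sigma_1$ and $\sigma_2$.
\item The integrals $\int\frac{st}{(1+s^2)(1+t^2)}\,d\tau_n$ converge to a real number $\gamma$.
\end{enumerate}
\end{cond}

\begin{cond}\label{cond2}\leavevmode
\begin{enumerate}[\quad(I)]
\setcounter{enumi}{2}
\item There is a positive Borel measure $\tau$ with $\tau(\{\bz\})=0$, finite on sets bounded away from $\bz$, such that $\tau_n(E)\to\tau(E)$ for every Borel set $E$ bounded away from $\bz$ with $\tau(\partial E)=0$.
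\item For every $\bu\in\R^2$,
\[\lim_{\epsilon\to0^+}\limsup_{n\to\infty}\int_{\|\bx\|<\epsilon}\langle\bu,\bx\rangle^2d\tau_n=\lim_{\epsilon\to0^+}\liminf_{n\to\infty}\int_{\|\bx\|<\epsilon}\langle\bu,\bx\rangle^2d\tau_n<\infty.\]
\end{enumerate}
\end{cond}

The measure in (III) is unique, since two such measures agree on all rectangles bounded away from $\bz$ whose sides avoid a countable set of lines.

\begin{lem}\label{criteria}
Suppose $\bd_n\to\bv$. Then each of Conditions \ref{cond1} and \ref{cond2} is equivalent to the convergence of $(\bd_n,\tau_n)$ to a triplet $(\bv,\bA,\tau)$. In that case the sequence is precompact, $\tau$ is the measure in {\rm(III)}, the limit in {\rm(IV)} is $\langle\bA\bu,\bu\rangle$, and
\begin{equation}\label{relations}
\begin{gathered}
\sigma_1=a\delta_\bz+\frac{s^2}{1+s^2}\tau,\qquad\sigma_2=b\delta_\bz+\frac{t^2}{1+t^2}\tau,\\
\gamma=c+\int\frac{st}{(1+s^2)(1+t^2)}\,d\tau.
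\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Assume convergence to a triplet. Apply \eqref{test} to
\[\frac{s^2g(\bx)}{1+s^2},\qquad\frac{t^2g(\bx)}{1+t^2},\qquad\frac{st}{(1+s^2)(1+t^2)},\qquad\chi_E,\]
with $g$ bounded and continuous and $E$ as in (III). This gives (I)--(III) with the stated limits. Condition (IV) follows from the special case \eqref{ball} of \eqref{test} and monotonicity in $\epsilon$.

Conversely, either condition implies precompactness. For Condition \ref{cond1} this is because $q\leq\frac{s^2}{1+s^2}+\frac{t^2}{1+t^2}$. Under Condition \ref{cond2}, (IV) bounds $\int_{\|\bx\|<\epsilon}\|\bx\|^2d\tau_n$ for small $\epsilon$, while (III) gives $\tau_n(\{\|\bx\|\geq R\})\to\tau(\{\|\bx\|\geq R\})$ for all but countably many $R>0$. The last quantity is finite and tends to $0$ as $R\to\infty$.

By the first paragraph, the limit triplet of any convergent subsequence is related as stated to the limits in the assumed condition. In both cases these relations determine $\bA$ and $\tau$. Lemma \ref{compact} finishes the proof.
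\end{proof}

\section{Asymptotic behavior of classical and bi-free convolutions}
Fix $\star\in\{*,\bfc\}$, an infinitesimal array $\{\nu_{nk}\}\subset\PP_{\R^2}$ and vectors $\bp_n\in\R^2$. Put
\[\mu_n=\nu_{n1}\star\cdots\star\nu_{nk_n}\star\delta_{\bp_n},\qquad\tau_n=\sum_k\nu_{nk},\qquad\bd_n=\bp_n+\int\bh\,d\tau_n,\]
and let $N_n$ be as in Section 3. Throughout this section we assume that
\begin{equation}\label{balanced}
\sum_k\left\|\int\bh\,d\nu_{nk}\right\|=O(N_n)\qquad\text{as }n\to\infty.
\end{equation}
In Section 5 this will be arranged by centering.

Write $C^{\bfc}_\nu=C_\nu$, and let $C^*_\nu$ be the principal logarithm of $\widehat\nu$ on the set $\{|\widehat\nu-1|<1/2\}$. We compare the functions
\[S_n(\bu)=i\langle\bu,\bp_n\rangle+\sum_kC^\star_{\nu_{nk}}(\bu)\qquad\text{and}\qquad\Psi_n(\bu)=i\langle\bu,\bd_n\rangle+\int f_\bu^\star\,d\tau_n.\]

\begin{lem}\label{approx}
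On any given square, $S_n$ is defined and continuous for all large $n$, and $S_n=\Psi_n+o(1)N_n$ uniformly as $n\to\infty$.
\end{lem}

\begin{proof}
Let $m_{nk}=\|\int\bh\,d\nu_{nk}\|+\int q\,d\nu_{nk}$. Then $\max_km_{nk}\to0$ by infinitesimality, and $\sum_km_{nk}=O(N_n)$ by \eqref{balanced}. By \eqref{fbound}, uniformly on the square,
\[g_{nk}(\bu):=\int[\kappa^\star(\xi s)\kappa^\star(\eta t)-1]\,d\nu_{nk}=\int[f^\star_\bu+i\langle\bu,\bh\rangle]\,d\nu_{nk}=O(m_{nk}).\]
Here $g_{nk}$ is $\widehat\nu_{nk}-1$ or $\widetilde\nu_{nk}-1$. By the expansion of the logarithm or by Lemma \ref{key}, respectively, $C^\star_{\nu_{nk}}$ is defined on the square for large $n$ and equals $g_{nk}+O(m_{nk}^2)$. Now sum over $k$.
\end{proof}

After discarding finitely many rows, we may assume that every $S_n$ is defined on $(-1,1)^2$.

\begin{lem}\label{equi}
The sequence $(\bd_n,\tau_n)$ is precompact if and only if $\{S_n\}$ is equicontinuous at $\bz$.
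\end{lem}

\begin{proof}
For $0<\delta<1$ let $\omega_n(\delta)=\sup_{\|\bu\|\leq\delta}|\Psi_n(\bu)|$. Below, $M$ denotes various absolute constants. By \eqref{fbound}, for every $R>0$,
\[\omega_n(\delta)\leq M\delta(1+R^2)N_n+M\tau_n(\{\|\bx\|\geq R\}).\]
So precompactness makes $\{\Psi_n\}$ equicontinuous at $\bz$. The same then holds for $\{S_n\}$, because the continuous functions $S_n-\Psi_n$ tend to $0$ uniformly.

For the converse, observe that $1-\int_0^1\Re\kappa^\star(\lambda y)\,d\lambda$ equals $1-(\sin y)/y$ or $1-(\arctan y)/y$. Both functions dominate a positive multiple of $y^2/(1+y^2)$. Hence
\begin{equation}\label{truncation}
\int q(\delta\bx)\,d\tau_n(\bx)\leq-M\int_0^1\Re[\Psi_n(\lambda\delta,0)+\Psi_n(0,\lambda\delta)]\,d\lambda\leq2M\omega_n(\delta).
\end{equation}
Moreover $q(\delta\bx)\geq\delta^2q(\bx)$, and $\delta\|\bd_n\|\leq\omega_n(\delta)+M\int q\,d\tau_n$ by \eqref{fbound}. With Lemma \ref{approx} we obtain
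\[N_n\leq M_\delta\,\omega_n(\delta)\leq M_\delta\sup_{\|\bu\|\leq\delta}|S_n(\bu)|+o(1)N_n,\]
where $M_\delta$ depends only on $\delta$. If $\{S_n\}$ is equicontinuous at $\bz$, one small $\delta$ now shows that $\{N_n\}$ is bounded. Since $q(\delta\bx)\geq1/2$ for $\|\bx\|\geq1/\delta$, \eqref{truncation} and Lemma \ref{approx} then give
\[\limsup_n\tau_n(\{\|\bx\|\geq1/\delta\})\leq M\sup_n\sup_{\|\bu\|\leq\delta}|S_n(\bu)|,\]
and the right side tends to $0$ with $\delta$.
\end{proof}

\begin{thm}\label{limit}
Under \eqref{balanced}, the measures $\mu_n$ converge weakly to a probability measure if and only if $(\bd_n,\tau_n)$ converges to a triplet $T$. The limit is then $\star$-infinitely divisible and has $\star$-triplet $T$.
\end{thm}

\begin{proof}
Suppose $(\bd_n,\tau_n)$ converges to $T$. It is precompact by Lemma \ref{criteria}. As $\bx\to\bz$,
\[f^*_\bu(\bx)=-\tfrac12(\xi s+\eta t)^2+o(\|\bx\|^2),\qquad f^{\bfc}_\bu(\bx)=-(\xi^2s^2+\xi\eta st+\eta^2t^2)+o(\|\bx\|^2).\]
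So \eqref{test} and Lemma \ref{approx} give $S_n(\bu)\to\Psi^\star_T(\bu)$ for every $\bu\in\R^2$. In the classical case $\widehat\mu_n=e^{S_n}\to\exp\Psi_T^*$, and L\'evy's continuity theorem applies. In the bi-free case, Lemma \ref{equi} and Proposition \ref{continuity} show that $\{\mu_n\}$ is tight and that each limit point $\mu$ has $C_\mu=\Psi_T^{\bfc}$ near $\bz$. There is only one such $\mu$ by Proposition \ref{unique}. In both cases $\mu_n$ converges to a measure with $\star$-triplet $T$.

Conversely, suppose $\mu_n\Rightarrow\mu$. Then $\{S_n\}$ is equicontinuous at $\bz$. In the bi-free case this is Proposition \ref{continuity}. In the classical case tightness makes $\{\widehat\mu_n\}$ equicontinuous, so $|\widehat\mu_n-1|<1/2$ on a fixed square. There $S_n$, a continuous logarithm of $\widehat\mu_n$ vanishing at $\bz$, is the principal logarithm, and the claim follows. By Lemma \ref{equi}, $(\bd_n,\tau_n)$ is precompact. By the first paragraph, the limit of any convergent subsequence is a $\star$-triplet of $\mu$. Lemmas \ref{tripletunique} and \ref{compact} show that the whole sequence converges.

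Finally, given $m\geq1$, replace $\nu_{nk}$ by $(1-\frac1m)\delta_\bz+\frac1m\nu_{nk}$ and $\bp_n$ by $\bp_n/m$. This preserves infinitesimality and \eqref{balanced}. It divides $(\bd_n,\tau_n)$ by $m$, apart from mass at $\bz$, which does not affect \eqref{test}. The first paragraph yields a measure $\rho$ with $\star$-triplet $T/m$. Then $\rho^{\star m}$ has $\star$-triplet $T$, so it has the same transform as $\mu$ and equals $\mu$.
\end{proof}

\section{Transfer principle for limit theorems}
Let $\{\mu_{nk}\}_{n\geq1,1\leq k\leq k_n}\subset\PP_{\R^2}$ be an arbitrary infinitesimal array, and let $\bv_n\in\R^2$. Fix $L>0$ and define
\begin{gather*}
\bv_{nk}=\int_{\|\bx\|<L}\bx\,d\mu_{nk},\qquad\mathring\mu_{nk}=\mu_{nk}*\delta_{-\bv_{nk}},\qquad\tau_n=\sum_{k=1}^{k_n}\mathring\mu_{nk},\\
\bd_n=\bv_n+\sum_{k=1}^{k_n}\left[\bv_{nk}+\int\frac{\bx}{1+\|\bx\|^2}\,d\mathring\mu_{nk}\right].
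\end{gather*}

\begin{thm}[Hasebe, Huang and Wang]\label{main}
The following assertions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\mu_{n1}*\cdots*\mu_{nk_n}*\delta_{\bv_n}\Rightarrow\mu_*$ for some $\mu_*\in\PP_{\R^2}$.
\item $\mu_{n1}\bfc\cdots\bfc\mu_{nk_n}\bfc\delta_{\bv_n}\Rightarrow\mu_{\bfc}$ for some $\mu_{\bfc}\in\PP_{\R^2}$.
\item Condition \ref{cond1} holds, and $\bd_n\to\bv$ for some $\bv\in\R^2$.
\item Condition \ref{cond2} holds, and $\bd_n\to\bv$ for some $\bv\in\R^2$.
\end{enumerate}
When they hold, $\mu_*$ is $*$-infinitely divisible and $\mu_{\bfc}$ is $\bfc$-infinitely divisible. The classical characteristic triplet of $\mu_*$ and the bi-free characteristic triplet of $\mu_{\bfc}$ both equal $(\bv,\bA,\tau)$, where $\tau$ is the measure in {\rm(III)} and
\[\bA=\begin{pmatrix}\sigma_1(\{\bz\})&c\\c&\sigma_2(\{\bz\})\end{pmatrix},\qquad c=\gamma-\int\frac{st}{(1+s^2)(1+t^2)}\,d\tau.\]
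\end{thm}

\begin{proof}
Take $\nu_{nk}=\mathring\mu_{nk}$ and $\bp_n=\bv_n+\sum_k\bv_{nk}$ in Section 4. For either convolution, $\mu_n$ is then the measure \eqref{question}, by Proposition \ref{unique}. Infinitesimality gives $\max_k\|\bv_{nk}\|\to0$, so $\{\nu_{nk}\}$ is infinitesimal.

To check \eqref{balanced}, let $E=\{\bx:\|\bx+\bv_{nk}\|<L\}$. The definition of $\bv_{nk}$ gives $\int_E\bx\,d\nu_{nk}=\nu_{nk}(E^c)\bv_{nk}$, and therefore
\[\int\bh\,d\nu_{nk}=-\int_Eq(\bx)\bx\,d\nu_{nk}+\int_{E^c}(\bh+\bv_{nk})\,d\nu_{nk}.\]
Once $\max_k\|\bv_{nk}\|\leq L/2$, we have $\|\bx\|\leq2L$ on $E$ and $\|\bx\|\geq L/2$ on $E^c$. Both integrands on the right are then bounded in norm by $M_Lq$, with $M_L$ depending only on $L$. Summing over $k$ proves \eqref{balanced}.

By Theorem \ref{limit}, each of (1) and (2) is equivalent to the convergence of $(\bd_n,\tau_n)$ to a triplet. By Lemma \ref{criteria}, so is each of (3) and (4). The same two results identify the limits.
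\end{proof}

\begin{remark}
If $\nu_{nk}=\nu_n$ for all $k$, with $\nu_n\Rightarrow\delta_\bz$ and $\bp_n=\bz$, then the left side of \eqref{balanced} equals $\|\bd_n\|$. So Theorem \ref{limit} and Lemma \ref{criteria} apply without centering. They give the criteria of \cite[Theorem 5.6]{HHW} for such arrays, with $\tau_n=k_n\nu_n$ and $\bd_n=k_n\int\bh\,d\nu_n$.
\end{remark}

\end{document}
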